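\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\A{{\mathbb A}}
\def\B{{\mathbb B}}
\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cG{{\mathcal G}}
\def\cO{{\mathcal O}}
\def\cR{{\mathcal R}}
\def\nt{\N^{\times}}
\def\wnt{{\widehat{\N^{\times}}}}
\def\zmax{{\Z_{\rm max}}}
\def\zminp{{\Z_{\rm min}^+}}
\def\rmax{\R_+^{\rm max}}
\def\arith{{(\wnt,\zmax)}}
\def\hatz{{\hat\Z^\times}}
\def\fr{{\rm Fr}}
\def\id{{\rm Id}}

\begin{document}

\title{A direct computation of the points of the Arithmetic Site}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Connes and Consani which identifies the points of the arithmetic site over the tropical reals, together with their Frobenius flow, with the space $\Q^\times\backslash\A/\hatz$. Such a point is a flat $\nt$-set with a homogeneous function to $[0,\infty)$. Divisibility in the set gives the $p$-adic absolute values of an ad\`ele, and the function gives the archimedean one. The proof needs no rank one groups, no identification of the stalks and no distinction of cases. In an independent last section we also shorten the proof of the composition law of the Frobenius correspondences.
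\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ad\`ele class space entered the study of the Riemann zeta function through the trace formula of \cite{Co}. In \cite{CCas,CC}, A.~Connes and C.~Consani discovered that its quotient by $\hatz$ is the set of points of an object of algebraic geometry, the {\em arithmetic site} $\arith$. This is the topos of sets acted on by the multiplicative mono\"{\i}d $\nt$ of positive integers, with the tropical integers as structure sheaf.

The aim of this paper is to give a simpler proof of their main result (\cite{CC}, Theorems 1.1 and 3.8), which is the following

\begin{thm}\label{main}
There is a canonical bijection between $\Q^\times\backslash\A/\hatz$ and the set of points of $\arith$ over $\rmax$. It carries the action of an id\`ele class of module $\lambda$ to the action of the Frobenius automorphism $\fr_\lambda$ of $\rmax$.
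\end{thm}

The proof in \cite{CC} starts from the standard description of the points of $\wnt$ as flat $\nt$-sets, and takes five steps.

\smallskip
\noindent $-$~An addition is constructed on each flat set, and the resulting ordered group $H$ is embedded in $\Q$ (Theorem 2.1, Lemmas 2.2 and 2.3).

\noindent $-$~The subgroups of $\Q$ are classified by Pontrjagin duality (Proposition 2.5).

\noindent $-$~The stalk of the structure sheaf is identified with $H_{\rm max}$ (Theorem 3.2).

\noindent $-$~The rank one subgroups of $\R$ are classified (Lemma 3.7).

\noindent $-$~The morphisms $H_{\rm max}\to\rmax$ are divided into degenerate and injective ones, and the two families are matched with two strata of the adelic quotient (Theorem 3.8).
\smallskip

Other treatments of the first two steps are known. L.~Le Bruyn \cite{LB1,LB2} realized flat sets inside $\Q_+^\times$ and labelled them by supernatural numbers. J.~Hemelaer \cite{He1,He2} extended this description to all submono\"{\i}ds of groups, by means of equivariant sheaves and sobrification. Recently Connes and Consani \cite{CCjac} described the whole adelic quotient by rank one groups with a semi-norm, classifying the subgroups of $\Q$ by valuations and the Chinese remainder theorem. To our knowledge, the points over $\rmax$ have so far been reached only through the group $H$ and the stalk $H_{\rm max}$.

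We show that neither of these is needed. In Section \ref{sectpoints} we restrict a morphism from the stalk to the copies of $\zmax$ indexed by the elements of the flat set $X$. Each restriction is given by one number in $[0,\infty)$, so a point over $\rmax$ is just a pair $(X,t)$ with $t:X\to[0,\infty)$ homogeneous. This half-line is already the archimedean factor $\R/\{\pm1\}$ of the adelic quotient, and its origin requires no separate treatment. In Section \ref{sectadel} we attach to an ad\`ele $a$ the pair
$$
X_a=\{x\in\Q_+^\times \,:\, |xa|_p\leq 1 \text{ for all primes } p\},\qquad t_a(x)=|xa|_\infty .
$$
We read the class of $a$ off this pair, and we use common divisors to show that every pair has this form. These two sections are the entire proof. The only theorem of topos theory that they use is the general one on flat functors, stated in \S\ref{notations}.

The ingredients have precedents. The half-line of morphisms $\zmax\to\rmax$ appears in the construction of the scaling site (\cite{CCscal}, \S 2.1). The sets $X_a$ are the positive cones of the groups $H_a$ of \cite{CC}, and they occur as flat sets in \cite{LB1} and \cite{He2}, \S 3.3. The invariant by which we recover $a$ at a prime is the height of R.~Baer \cite{Baer}. The simplification comes from applying them directly to the pair $(X,t)$.

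Finally, in Section \ref{sectcomp}, which is independent of the rest, we give a short proof of the second theorem stated in the introduction of \cite{CC} (Theorems 1.2 and 7.7). It concerns the Frobenius correspondences $\Psi(\lambda)$ and the tangential deformation $\id_\epsilon$ of the identity.

\begin{thm}\label{comp}
Let $\lambda,\mu\in\R_+^\times$. If $\lambda\mu\notin\Q$, or if $\lambda,\mu\in\Q$, then $\Psi(\lambda)\circ\Psi(\mu)\simeq\Psi(\lambda\mu)$. If $\lambda,\mu\notin\Q$ and $\lambda\mu\in\Q$, then $\Psi(\lambda)\circ\Psi(\mu)\simeq\id_\epsilon\circ\Psi(\lambda\mu)$.
\end{thm}

\subsection{Notations}\label{notations}

\subsubsection*{Topos}
An $\nt$-set $X$ is {\em flat} when
\begin{enumerate}
\item[(F1)] $X\neq\emptyset$;
\item[(F2)] any two elements of $X$, and hence any finitely many, lie in $\nt z$ for some $z\in X$;
\item[(F3)] $mx=nx$ implies $m=n$, for $x\in X$ and $m,n\in\nt$.
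\end{enumerate}
The points of a presheaf topos correspond to filtering functors (\cite{MM}, Theorems VII.5.2 and VII.6.3). For the cancellative mono\"{\i}d $\nt$ this says that the category of points of $\wnt$ is equivalent to that of flat sets and equivariant maps, and that the stalk at $X$ of an $\nt$-set $E$ is
$$
E\otimes X=(E\times X)/\sim\,,\qquad (nk,x)\sim(k,nx).
$$
Like every stalk functor, $E\mapsto E\otimes X$ preserves finite products.

\subsubsection*{Characteristic one}
The structure sheaf $\cO$ is the semiring $\zmax=(\Z\cup\{-\infty\},\max,+)$, on which $n\in\nt$ acts by $k\mapsto nk$. The semifield $\rmax$ is $([0,\infty),\max,\times)$, and $\fr_\lambda(s)=s^\lambda$ for $\lambda\in\R_+^\times$. Morphisms of semirings preserve both neutral elements.

\subsubsection*{Ad\`eles}
We write $\A$ for the ring of ad\`eles of $\Q$, and $|a|_v$ for the usual absolute value of the component of $a\in\A$ at the place $v$. The letter $p$ always denotes a prime. The group $\hatz=\prod\Z_p^\times$ acts on the finite components. An id\`ele of module $\lambda$ is the product of an element of $\Q^\times\hatz$ by the id\`ele equal to $\lambda$ at $\infty$ and to $1$ elsewhere.

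\section{Points over $\rmax$ as homogeneous functions}\label{sectpoints}

In this section we express the definition of a point in terms of the flat set alone. We first recall it from \cite{CC}, \S 3.2.

\begin{defn}
A point of $\arith$ over $\rmax$ is a flat set $X$ together with a morphism of semirings $f:\cO\otimes X\to\rmax$. Two points $(X,f)$, $(X',f')$ are identified when there is an equivariant bijection $\phi:X\to X'$ with $f'(k\otimes\phi(x))=f(k\otimes x)$ for all $k,x$. The Frobenius acts by $f\mapsto\fr_\lambda\circ f$.
\end{defn}

We call a function $t:X\to[0,\infty)$ {\em homogeneous} if $t(nx)=n\,t(x)$ for all $n\in\nt$ and $x\in X$.

\begin{lem}\label{pairs}
The points of $\arith$ over $\rmax$ are the pairs $(X,t)$ of a flat set and a homogeneous function, up to equivariant bijections preserving $t$. The Frobenius $\fr_\lambda$ sends $(X,t)$ to $(X,\lambda t)$.
\end{lem}

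\begin{proof}
A map $f:\cO\otimes X\to\rmax$ is the same as a family of maps
$$
f_x:\zmax\to\rmax,\quad f_x(k)=f(k\otimes x),\qquad\text{such that}\quad f_{nx}(k)=f_x(nk).
$$
The stalk functor preserves finite products. Thus any two elements of $\cO\otimes X$ can be written $k\otimes x$, $l\otimes x$ with the same $x$, and by definition the operations and the neutral elements are taken in the first factor. Hence $f$ is a morphism if and only if every $f_x$ is one.

A morphism $\zmax\to\rmax$ is a non-decreasing group homomorphism $\Z\to\R_+^\times$, extended by $-\infty\mapsto0$. So $f_x$ is a morphism exactly when it is given on $\Z$ by $f_x(k)=e^{k\,t(x)}$, for a unique $t(x)\geq0$, and $f_x(-\infty)=0$. The relation $f_{nx}(k)=f_x(nk)$ then reads $t(nx)=n\,t(x)$. The condition on $\phi$ reads $t'\circ\phi=t$, and raising $f$ to the power $\lambda$ multiplies $t$ by $\lambda$.
\end{proof}

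\section{The ad\`ele of a point}\label{sectadel}

In this section we classify the pairs $(X,t)$ and prove Theorem \ref{main}. Two ad\`eles have the same absolute values at all places exactly when they differ by a factor in $\hatz\times\{\pm1\}$. Since $\Q_+^\times(\hatz\times\{\pm1\})=\Q^\times\hatz$, the ad\`eles $a,b$ have the same class in $\Q^\times\backslash\A/\hatz$ if and only if
\begin{equation}\label{class}
\text{there is } c\in\Q_+^\times \text{ with } |a|_v=|cb|_v \text{ for all places } v.
\end{equation}

\subsection{From ad\`eles to points}

For $a\in\A$ we let $P(a)=(X_a,t_a)$, where
$$
X_a=\{x\in\Q_+^\times \,:\, |xa|_p\leq 1 \ \ \forall p\},\qquad t_a(x)=|xa|_\infty ,
$$
and $\nt$ acts by multiplication.

\begin{lem}\label{inj}
$(i)$~The pair $P(a)$ is a point over $\rmax$.

$(ii)$~One has $P(a)\simeq P(b)$ if and only if $a$ and $b$ have the same class.
\end{lem}

\begin{proof}
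$(i)$~Condition (F1) holds because $|a|_p\leq1$ for almost all $p$. Given $x,y\in X_a$, the positive rational $z$ with $|z|_p=\max(|x|_p,|y|_p)$ for all $p$ lies in $X_a$, and $x,y\in\nt z$. This is (F2). Condition (F3) and the homogeneity of $t_a$ are clear.

$(ii)$~If \eqref{class} holds, then $x\mapsto cx$ is an isomorphism $P(a)\to P(b)$. For the converse fix $x\in X_a$. Division by $p^k$ does not change the absolute values at the other primes, so
$$
|xa|_p\leq p^{-k}\iff x\in p^kX_a\quad(k\geq0),\qquad\text{while}\qquad |xa|_\infty=t_a(x).
$$
These formulas determine every $|xa|_v$ from the action of $\nt$ and the function $t_a$. An isomorphism $\phi:P(a)\to P(b)$ therefore gives $|xa|_v=|\phi(x)b|_v$ for all $v$. This is \eqref{class} with $c=\phi(x)/x$.
\end{proof}

\subsection{From points to ad\`eles}

\begin{lem}\label{surj}
Every point $(X,t)$ is isomorphic to $P(a)$ for some $a\in\A$.
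\end{lem}

\begin{proof}
Fix $x_0\in X$. For $x\in X$, (F2) provides $m,n\in\nt$ with $nx=mx_0$, and we put $\rho(x)=m/n$. This is well defined by (F3), since $n'x=m'x_0$ gives $n'm\,x_0=nm'x_0$. From the relation $nx=mx_0$ one gets
$$
\rho(kx)=k\rho(x)\quad(k\in\nt),\qquad t(x)=\rho(x)\,t(x_0).
$$
The first formula shows that $\rho$ is injective on each $\nt z$, hence on $X$ by (F2). We may thus assume that $1\in X\subset\Q_+^\times$ and $t(x)=x\,t(1)$.

Choose an ad\`ele $a$ such that
$$
|a|_\infty=t(1),\qquad |a|_p=\inf_{y\in X}|y|_p^{-1}\quad\forall p.
$$
This is possible because each infimum is at most $1$, and is either attained or zero. By construction $X\subset X_a$, and $t=t_a$ on $X$.

Conversely let $x\in X_a$, so that $|a|_p\leq|x|_p^{-1}$ for all $p$. As the infimum is attained or zero, there is $y_p\in X$ with $|x|_p\leq|y_p|_p$, and we can take $y_p=1$ for almost all $p$. By (F2) all the $y_p$ lie in $\nt z$ for a single $z\in X$. Then $|x|_p\leq|y_p|_p\leq|z|_p$ for every $p$. So $x/z$ is a positive integer, and $x\in X$.
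\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{pairs}, \ref{inj} and \ref{surj}, the map $P$ induces a bijection from $\Q^\times\backslash\A/\hatz$ onto the set of points over $\rmax$. An id\`ele of module $\lambda$ acts on this quotient by multiplying the component $a_\infty$ by $\lambda$. This replaces $(X_a,t_a)$ by $(X_a,\lambda t_a)$, which is $\fr_\lambda(P(a))$ by Lemma \ref{pairs}.
\end{proof}

\begin{rem}{\rm
This bijection is the one of \cite{CC}. Indeed $X_a$ is the set of positive elements of the group $H_a$ used there, and for $a_\infty\neq0$ the logarithms of the non-zero values of $f$ form the subgroup $|a|_\infty H_a$ of $\R$. The points defined over $\B=\{0,1\}$ are those with $t=0$, that is with $a_\infty=0$. Restricting to them, one recovers the classification of the points of the topos $\wnt$ by classes of finite ad\`eles.
}\end{rem}

\section{The composition law of the correspondences $\Psi(\lambda)$}\label{sectcomp}

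In this section we prove Theorem \ref{comp}. In \cite{CC} it is derived from three separate computations of reduced tensor products (Propositions 7.3 and 7.4, Lemma 7.8). We keep two ideas from there: the insertion of a rational number in a strict inequality, and the reduction of a sum to its two extreme terms (Lemma 7.5). But we compute only the sub-semiring which defines the composite, and we deform $\Psi(\lambda)$ before composing. One computation then covers all cases.

\subsection{Correspondences and germs}

Semirings are now commutative with idempotent addition, and $x\leq y$ means $x+y=y$. A semiring is {\em cancellative} if $xz=yz$ and $z\neq0$ imply $x=y$. It then embeds in its semifield of fractions. We fix $q\in(0,1)$ and let $\zminp$ be the sub-semiring of $\rmax$ generated by $q$.

We recall the definitions of \cite{CC}, \S 7. A {\em reduced correspondence} is a cancellative semiring $R$ with two morphisms $\zminp\to R$, which vanish only at $0$ and whose images generate $R$. We record it as $(R,U,W)$, where $U$ and $W$ are the two images of $q$. To compose $(R,U,V)$ with $(R',V',W)$, one forms $R\otimes_{\zminp}R'$, in which $V=V'$. One passes to its cancellative reduction $T$, by identifying $x$ and $y$ whenever $xz=yz$ for some $z\neq0$. The composite is $(S,U,W)$, where $S\subset T$ is generated by $U$ and $W$.

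Let $\cG$ be the semifield consisting of $0$ and the germs at $0\in\R$ of positive continuous functions of $\epsilon$, with the operations $\max$ and $\times$. For $g=\lambda$ or $g=\lambda(1+\epsilon)$, with $\lambda>0$, let $\cR(g)\subset\cG$ be the semiring generated by $q^g$ and $q$, and set
$$
\Psi(g)=(\cR(g),q^g,q).
$$
The Frobenius correspondences are the $\Psi(\lambda)$, and $\id_\epsilon=\Psi(1+\epsilon)$. When $\lambda\notin\Q$, distinct monomials in $q^g$ and $q$ have distinct values at $\epsilon=0$, so every non-zero element of $\cR(g)$ is a single monomial. Evaluation at $\epsilon=0$ is then an isomorphism
\begin{equation}\label{flex}
\Psi(\lambda(1+\epsilon))\simeq\Psi(\lambda)\qquad(\lambda\notin\Q).
\end{equation}

We need the following classical property of lattice-ordered groups.

\begin{lem}\label{root}
In a semifield with idempotent addition, $x^n\leq y^n$ for some $n\geq1$ implies $x\leq y$.
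\end{lem}

\begin{proof}
The case $y=0$ is clear, so we may assume $y=1$. The element $s=1+x+\dots+x^{n-1}\geq1$ is invertible and satisfies $xs\leq s$. Hence $x\leq1$.
\end{proof}

\subsection{The composite $\Psi(g)\circ\Psi(\mu)$}

\begin{prop}\label{onecomp}
Let $\lambda,\mu\in\R_+^\times$. Assume that $g=\lambda(1+\epsilon)$, or that $g=\lambda\in\Q$. Then $\Psi(g)\circ\Psi(\mu)\simeq\Psi(\mu g)$.
\end{prop}

\begin{proof}
The semiring $\cR(g)\otimes_{\zminp}\cR(\mu)$ is generated by
$$
U=q^g\otimes1,\qquad V=q\otimes1=1\otimes q^\mu,\qquad W=1\otimes q.
$$
The formula $\pi(x\otimes y)=x^\mu y$ defines a morphism from it to $\cG$. It vanishes only at $0$, because every other element is a non-empty sum of monomials in $U,V,W$. Thus the tensor product has no zero divisors, and $\pi$ factors through $T$. The morphisms from $\cR(g)$ and $\cR(\mu)$ to $T$ also vanish only at $0$, so they extend to the semifields of fractions. Since $\pi(U)=q^{\mu g}$ and $\pi(W)=q$, we have $\pi(S)=\cR(\mu g)$. It remains to show that $\pi$ is injective on $S$.

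For $i,j\in\Z$, call $\lambda\mu i+j$ the {\em weight} of the monomial $U^iW^j$. If it is positive, choose integers $k$ and $n\geq1$ with $\lambda i>k/n>-j/\mu$. Then $q^{nig-k}\leq1$ and $q^{\mu k+nj}\leq1$ in the semifields of fractions of $\cR(g)$ and $\cR(\mu)$ respectively. In that of $T$ we obtain
$$
(U^iW^j)^n=(U^{ni}V^{-k})(V^kW^{nj})\leq1,
$$
and $U^iW^j\leq1$ by Lemma \ref{root}. So a monomial absorbs those of larger weight. Every non-zero $s\in S$ is therefore a sum of monomials of a single weight $c$, and $c$ is determined by the value $q^c$ of $\pi(s)$ at $\epsilon=0$.

If $g=\lambda\in\Q$, the same argument applies in weight zero, with $k/n=\lambda i$. Applied to a quotient of two monomials of equal weight and to its inverse, it shows that they are equal. Hence $c$ determines $s$.

If $g=\lambda(1+\epsilon)$, write $s=\sum_{i\in I}M_i$ with $M_i=U^iW^{c-\lambda\mu i}$, and let $\alpha=\min I$, $\beta=\max I$. The germ
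$$
\pi(s)=q^{\,c+\lambda\mu\min(\alpha\epsilon,\,\beta\epsilon)}
$$
determines $\alpha$ and $\beta$, since $\epsilon$ takes both signs. For $i\in I$ with $\alpha<i<\beta$ one has
$$
M_i^{\beta-\alpha}=M_\alpha^{\beta-i}M_\beta^{i-\alpha}\leq(M_\alpha+M_\beta)^{\beta-\alpha},
$$
so $M_i\leq M_\alpha+M_\beta$ by Lemma \ref{root}. Hence $s=M_\alpha+M_\beta$ is determined by $\pi(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
If $\lambda\in\Q$, apply Proposition \ref{onecomp} with $g=\lambda$. If $\lambda\notin\Q$, then \eqref{flex} and two applications of the proposition give
$$
\Psi(\lambda)\circ\Psi(\mu)\simeq\Psi(\lambda(1+\epsilon))\circ\Psi(\mu)\simeq\Psi(\lambda\mu(1+\epsilon))\simeq\id_\epsilon\circ\Psi(\lambda\mu).
$$
If moreover $\lambda\mu\notin\Q$, the third term is isomorphic to $\Psi(\lambda\mu)$ by \eqref{flex}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Baer} R.~Baer, {\em Abelian groups without elements of finite order}, Duke Math. J. 3 (1937), 68--122.

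\bibitem{Co} A.~Connes, {\em Trace formula in noncommutative geometry and the zeros of the Riemann zeta function}, Selecta Math. (N.S.) 5 (1999), 29--106.

\bibitem{CCas} A.~Connes, C.~Consani, {\em The Arithmetic Site}, C. R. Math. Acad. Sci. Paris 352 (2014), 971--975.

\bibitem{CC} A.~Connes, C.~Consani, {\em Geometry of the arithmetic site}, Adv. Math. 291 (2016), 274--329. Statements are numbered as in arXiv:1502.05580.

\bibitem{CCscal} A.~Connes, C.~Consani, {\em Geometry of the scaling site}, Selecta Math. (N.S.) 23 (2017), 1803--1850; arXiv:1603.03191.

\bibitem{CCjac} A.~Connes, C.~Consani, {\em On the Jacobian of $\overline{{\rm Spec}\,\Z}$}, arXiv:2602.15941.

\bibitem{He1} J.~Hemelaer, {\em A topological groupoid representing the topos of presheaves on a monoid}, arXiv:1906.02690.

\bibitem{He2} J.~Hemelaer, {\em Localization of monoids and topos theory}, arXiv:2303.06781.

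\bibitem{LB1} L.~Le Bruyn, {\em Supernatural numbers and a new topology on the arithmetic site}, arXiv:1407.5538.

\bibitem{LB2} L.~Le Bruyn, {\em Covers of the arithmetic site}, arXiv:1602.01627.

\bibitem{MM} S.~Mac Lane, I.~Moerdijk, {\em Sheaves in geometry and logic. A first introduction to topos theory}, Universitext, Springer, 1992.

\end{thebibliography}

\end{document}
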